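\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\Enc}{\mathrm{Enc}}

\title{Quantum multi party protocols with cheating and curious players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum multi party protocols can stay secret against collusions which form after termination and are larger than those tolerated during the execution. M\"uller-Quade and Imai obtained one such collusion complementary to a possible set of cheaters.

In this paper we determine exactly which combinations of active cheaters and later collusions can be tolerated with quantum channels, private classical channels and broadcast. Our condition concerns only pairs of such combinations, whereas classical protocols must also avoid longer cycles. As a consequence there is a five party scenario in which quantum protocols compute every circuit efficiently and with unconditional security, while classical protocols cannot do so even with ideal oblivious transfer.
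\end{abstract}

\section{Introduction}

A set $P$ of $n$ players wants to evaluate a function $f$ which takes a secret input from every player and returns an output to every player. All ranges are finite, and $f$ may be randomized. Some players cheat during the protocol. Afterwards they may combine their data with that of further players, who gave no sign of misbehaviour but remembered as much as they could. One structure describes both threats.

\begin{definition}
A \emph{class} is a pair $(T,S)$ with $T\subseteq S\subsetneq P$. We call $T$ the \emph{cheaters} and $S$ the \emph{pool}, and write $G=P\setminus S$. An \emph{adversary structure} is a nonempty set $\cZ$ of classes which contains, together with $(T,S)$, every class $(T',S')$ with $T'\subseteq T$ and $S'\subseteq S$.
\end{definition}

Every pair of players has a quantum channel and a classical channel, both private and authenticated, and there is a classical broadcast channel. A classical channel measures what it carries: it acts as $\ket m\mapsto\ket m\ket m$, and the second copy goes to an environment which no player can access. Protocols are synchronous, with a fixed finite schedule and finite dimensional messages. Missing messages are replaced by zeros. Every player keeps an untouched \emph{record} of his input and of all classical messages he sends or receives. Cheaters are computationally unbounded and may be rushing.

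Following \cite{MI1}, a player who does not cheat may still gather all information he can get without being detected. We make this precise as follows.

\begin{definition}\label{def:curious}
A strategy of player $j$ is \emph{$\delta$-curious} if no joint strategy of the other players, who also choose $j$'s input, distinguishes it from the prescribed strategy with advantage more than $\delta$. The \emph{purified} strategy performs all random choices and measurements unitarily and discards nothing.
\end{definition}

The purified strategy is $0$-curious, and Lemma~\ref{lem:curious} shows that it is the only one we need to consider. In a classical protocol it is $0$-curious to remember one's entire view. An instruction to erase data therefore gives no protection.

A protocol is \emph{$\varepsilon$-secure} for a class $(T,S)$ if for every strategy of $T$ there is a simulator for which the following two experiments give results within trace distance $\varepsilon$. This must hold for all inputs and all auxiliary states of $T$, jointly with any reference system.
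{\small
\begin{enumerate}
\item \emph{Real.} The players in $T$ cheat, those in $S\setminus T$ use the purified strategy, and those in $G$ are honest. The result consists of the outputs of $G$ and the final memories of all players in $S$.
\item \emph{Ideal.} The simulator gets the inputs and the auxiliary state of $T$ and chooses substitute inputs for $T$. A trusted party evaluates $f$, and nobody can abort. Only then is the simulator given the inputs and outputs of $S$. The result consists of the outputs of $G$ and the output of the simulator.
\end{enumerate}
}
We say that $f$ can be computed \emph{$\cZ$-robustly} if for every $\varepsilon>0$ some protocol is $\varepsilon$-secure for all classes of $\cZ$.

If every pool consists of cheaters only, classical protocols suffice whenever no two sets of cheaters cover $P$ \cite{RB,HM,CDDHR}. Quantum protocols cannot do better \cite{Mayers,LoChau,Lo,MI2}. M\"uller-Quade and Imai \cite{MI1,MI2} saw that quantum protocols can tolerate larger pools, because shares sent over private classical channels force a measurement. The completeness theorem of \cite{MI1} admits one pool which is the complement of a possible set of cheaters, or several such pools which all omit the same player. The paper \cite{MI2} argues that two complements are impossible. These works argue informally and give no simulators.

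For classical protocols, structures with active and passive corruption were classified in \cite{BFHMZ,HMZ}. Function evaluation there requires a suitable linear ordering of the classes, even under computational assumptions. The threshold case, with $t$ cheaters who may leak their view to $h$ further players, is the ``friends and foes'' setting of \cite{AOP}. Its computational bound is $2t+h<n$. For unconditional security over classical channels no two pools may cover $P$ \cite{HM}, so that $2(t+h)<n$ is needed.

This paper gives the exact condition for quantum protocols.

\begin{definition}\label{def:comp}
Two classes $(T_1,S_1)$ and $(T_2,S_2)$ are \emph{compatible} if at least one of the following holds:
\begin{enumerate}
\item[(i)] $G_1\cap G_2\neq\emptyset$;
\item[(ii)] $|G_1|\ge2$ and $G_1\not\subseteq T_2$;
\item[(iii)] $|G_2|\ge2$ and $G_2\not\subseteq T_1$.
\end{enumerate}
A structure is compatible if any two of its classes are.
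\end{definition}

We prove that all functions can be computed $\cZ$-robustly if and only if $\cZ$ is compatible (Theorem~\ref{thm:main}). If every pool omits at least two players, this just forbids two classes with $S_1\cup T_2=S_2\cup T_1=P$. The theorem goes beyond the limit of one complement (Corollary~\ref{cor:MI}). It also covers structures which are classically out of reach even with oblivious transfer (Theorem~\ref{thm:five}).

\section{Impossibility of classical five party protocols}

A \emph{cycle} of length $\ell$ is a sequence of classes $(T_i,S_i)$, $i\in\mathbb Z_\ell$, with $G_i\subseteq T_{i+1}$ for all $i$. Our main example is the \emph{ring structure} on $P=\mathbb Z_5$, whose maximal classes are
\[
T_k=\{k+1,k+2\},\qquad S_k=\{k,k+1,k+2\},\qquad G_k=\{k+3,k+4\}.
\]
Two neighbours on a ring cheat, and the player to their left joins them later. Since $G_k=T_{k+2}$, these classes form a cycle of length five.

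Cycles obstruct classical protocols. The argument is a fairness argument of the kind used in \cite{BFHMZ,HMZ,AOP}. We give it in full because oblivious transfer is available here and the cheaters cannot consult the rest of the pool during the execution. A \emph{step} is one private message, one broadcast, or one call to an ideal oblivious transfer between two players. Each step has one sender, and an oblivious transfer returns nothing to its sender.

\begin{lemma}\label{lem:classical}
Let $\cZ$ contain a cycle of length $\ell$, and let $F$ be a field with $q$ elements. There is a function $f_q$, computable with $O(n^2)$ field operations, for which every classical protocol with $R$ steps that is $\varepsilon$-secure for all classes of $\cZ$ satisfies
\[
(\ell R+1)(\varepsilon+2/q)\ge1 .
\]
\end{lemma}

\begin{proof}
Player $k$ inputs $x_k\in F$ and, for each $l\ne k$, a key $(\alpha_{kl},\beta_{kl})\in F^2$ and a tag $\tau_{kl}\in F$. If $\tau_{kl}=\alpha_{lk}x_k+\beta_{lk}$ for all $k\neq l$, everybody receives $\sum_kx_k$. Otherwise everybody receives $\bot$. Choose the $x_k$ and the keys uniformly, compute correct tags, and put $s=\sum_kx_k$. The inputs of any proper subset of $P$ are independent of $s$.

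By monotonicity we may assume $T_{i+1}=G_i$. Fix players $g_i\in G_i$, and put $\eta=\varepsilon+2/q$.

Consider the ideal experiment for class $i$, and let the pool guess $s$. The output lies outside $\{s,\bot\}$ only if the cheaters forge a tag under a key of $g_i$, which has probability at most $1/q$. If the output is $\bot$, the guess is computed from the pool's inputs alone. Hence the output is $\bot$ and the guess is right with probability at most $1/q$. In the real experiment it follows that
\begin{equation}\label{eq:fair}
\Pr[\text{the pool guesses }s\text{ and }g_i\text{ does not output }s]\le\eta .
\end{equation}

Let $p_i(\rho)$ be the probability that $g_i$ outputs $s$ if $T_i$ follows the protocol for $\rho$ steps and is silent afterwards. In this execution the pool $S_i=P\setminus T_{i+1}$ remembers the states of all players outside $T_{i+1}$ after step $\rho$. After termination it can simulate the continuation in which $T_{i+1}$ is silent, and take the output of $g_{i+1}$ as its guess. This guess is right with probability $p_{i+1}(\rho)$. So \eqref{eq:fair} gives
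\begin{equation}\label{eq:cyc}
p_{i+1}(\rho)\le p_i(\rho)+\eta\qquad\text{for all }i\text{ and }\rho .
\end{equation}

Consecutive sets $T_i$ are disjoint, so the sender of step $\rho$ lies outside some $T_i$. For this $i$, the other players cannot tell whether $T_i$ took part in step $\rho$. Hence $p_i(\rho)=p_i(\rho-1)$. Applying \eqref{eq:cyc} once around the cycle gives $p_1(\rho)\le p_1(\rho-1)+\ell\eta$. Finally, $p_1(R)\ge1-\varepsilon$ by correctness, and $p_1(0)\le1/q$ because $T_1\neq\emptyset$. Thus $1-\varepsilon-1/q\le\ell R\eta$.
\end{proof}

\section{Five party protocols}

We describe the protocols for an arbitrary compatible structure and then apply them to the ring. First we justify the use of purified players in the definition of security.

\begin{lemma}\label{lem:curious}
For every $\delta$-curious strategy of player $j$ there is a quantum operation $\Xi$ with the following property. Whatever the other players do, running the purified strategy and applying $\Xi$ to $j$'s final memory reproduces the joint final state up to trace distance $\sqrt{2\delta}$.
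\end{lemma}

\begin{proof}
We may add a record to the curious strategy, since this does not change its outward behaviour. With records kept, both strategies already dephase $j$'s input and all his classical messages. A distinguisher would therefore gain nothing if the classical channels did not measure. So no quantum co-strategy distinguishes the two strategies with advantage more than $\delta$.

We use two results of Gutoski, Rosmanis and Sikora \cite{GRS}. By their Fuchs--van de Graaf inequality, two such strategies have strategy fidelity at least $1-\delta$. By their form of Uhlmann's theorem, for any purifications of the two strategies there is a single operation $\Xi$ on the final memory of the first which, against every pure co-strategy, attains at least this fidelity with the final state of the second. The trace distance is then at most $\sqrt{1-(1-\delta)^2}\le\sqrt{2\delta}$.
\end{proof}

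Replacing the players one at a time, we see that an $\varepsilon$-secure protocol has error at most $\varepsilon+n\sqrt{2\delta}$ when the players in $S\setminus T$ use arbitrary $\delta$-curious strategies.

The plan is to run a classical protocol in quantum registers and then let every player get rid of his workspace. A curious player cannot do this alone. He would postpone any local measurement, and he would remember the result of any measurement he had to report. The other players must therefore measure for him, in such a way that no pool learns anything.

Let $(T_c,S_c)$, $c=1,\dots,r$, be the maximal classes of a compatible structure. We encode a qubit into an $r\times r$ array of qubits, called \emph{cells}, with Shor's code \cite{Shor}:
\[
\Enc\ket v=2^{-r(r-1)/2}\sum_M\ket M .
\]
The sum runs over the binary $r\times r$ matrices in which every column has parity $v$. Applying the Pauli operator $X$ to all cells of any one row acts as $X$ on the encoded qubit. Applying $Z$ to all cells of any one column acts as $Z$. The encoding leaves no auxiliary qubits behind.

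Each cell $(a,b)$ is given a \emph{holder} $k$, and possibly a \emph{partner} $l$ and a basis. We use the first case of Definition~\ref{def:comp} which applies to the classes $a$ and $b$.
{\small
\begin{enumerate}
\item[(i)] If $G_a\cap G_b\ne\emptyset$, choose $k\in G_a\cap G_b$. There is no partner.
\item[(ii)] If $|G_a|\ge2$ and $G_a\not\subseteq T_b$, choose $k\in G_a\setminus T_b$ and $l\in G_a\setminus\{k\}$. The basis is $Z$.
\item[(iii)] If $|G_b|\ge2$ and $G_b\not\subseteq T_a$, choose $k\in G_b\setminus T_a$ and $l\in G_b\setminus\{k\}$. The basis is $X$.
\end{enumerate}
}
The idea of spending one share on each pair of requirements comes from Hayden and May \cite{HayMay1,HayMay2}, who use it to localize quantum information in spacetime. Quantum secret sharing in which some holders only measure and report appears in \cite{GS}.

\medskip
\noindent{\bf Dispose}$(j,Q)$
{\small
\begin{enumerate}
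\item Player $j$ applies $\Enc$ to his qubit $Q$ and sends each cell to its holder over the quantum channel.
\item If a cell has no partner, its holder keeps it. Otherwise the holder measures it in the assigned basis and sends the result to the partner over their private classical channel.
\end{enumerate}
}

\begin{lemma}\label{lem:dispose}
Let $(T,S)\in\cZ$ and $j\notin T$. Suppose $Q$ is discarded and replaced by $\ket0$ just before {\bf Dispose}$(j,Q)$. This does not change the joint state of the pool and of all systems not involved in this call, even if $Q$ was entangled with them.
\end{lemma}

\begin{proof}
The action of a holder outside $T$ depends on no other message, so we may regard it as taking place immediately. Everything the pool obtains from the call is then derived from $\Lambda(\Enc(Q))$, where $\Lambda$ treats each cell separately:
\begin{itemize}
\item A cell held by a cheater, or kept by a member of $S$, is passed on.
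\item A cell whose holder is outside $T$ and has a partner is measured. The result is passed on if the holder or the partner is in $S$.
\item Everything else is discarded.
\end{itemize}
The measurement in the second case takes place even if the holder is purified, because the classical channel performs it.

Choose a maximal class $c$ with $T\subseteq T_c$ and $S\subseteq S_c$. Consider a cell $(c,b)$ in row $c$. In cases (i) and (ii) its holder and its partner, if any, lie in $G_c\subseteq G$, so the cell is discarded. In case (iii) its holder is outside $T_c$ and measures in the $X$ basis. Hence $\Lambda$ is invariant under applying $X$ to all of row $c$.

Likewise a cell $(a,c)$ in column $c$ is discarded in cases (i) and (iii), and is measured in the $Z$ basis by a holder outside $T_c$ in case (ii). Hence $\Lambda$ is invariant under applying $Z$ to all of column $c$.

So $\Lambda\circ\Enc$ does not change if $X$ or $Z$ is first applied to $Q$. It then does not change if a uniformly random Pauli operator is first applied to $Q$. That operation replaces $Q$ by the maximally mixed state, so $\Lambda\circ\Enc$ discards its input and outputs a fixed state.
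\end{proof}

The computation itself is done by a known classical protocol.

\begin{theorem}[\cite{RB,HM,CDDHR}]\label{thm:known}
Let $\cA\subseteq2^P$ be monotone, and let no two of its sets cover $P$. For every $f$ and $\varepsilon>0$ there is a classical protocol $\Pi$, using private channels and broadcast, which evaluates $f$ with guaranteed output and statistical error $\varepsilon$ against every set of cheaters in $\cA$. The adversary hears all broadcasts, and the simulator uses it as a black box without rewinding. For fewer than $n/2$ cheaters, the cost is polynomial in $n$, the circuit size of $f$ and $\log(1/\varepsilon)$.
\end{theorem}

The guarantee also holds for quantum cheaters who interact classically (compare \cite{Unruh}). Their final state is a fixed function of the classical transcript, and the simulator reproduces that transcript jointly with the outputs.

We take for $\cA$ the sets of cheaters occurring in $\cZ$. If two of them covered $P$, then $\cZ$ would contain classes $(T,T)$ and $(P\setminus T,P\setminus T)$, and these are not compatible. So Theorem~\ref{thm:known} applies.

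\medskip
\noindent{\bf Compute}$(f)$
{\small
\begin{enumerate}
\item Every player $j$ executes $\Pi$ reversibly in a workspace $W_j$. His random bits are qubits prepared in the state $\ket+$. Private messages of $\Pi$ travel over the \emph{quantum} channels, and broadcasts are made as usual. The workspace holds the random bits, all messages received, copies of all messages sent, all intermediate values and the output. Each entry is written once and afterwards only read in the computational basis.
\item Every player $j$ copies his output into a separate register $Y_j$.
\item The players run {\bf Dispose}$(j,Q)$ in parallel for all $j$ and all qubits $Q$ of $W_j$.
\item Every player $j$ measures $Y_j$ and outputs the result.
\end{enumerate}
}

\begin{lemma}\label{lem:compute}
If $\cZ$ is compatible and $\Pi$ has error $\varepsilon$, then {\bf Compute}$(f)$ is $\varepsilon$-secure for every class of $\cZ$.
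\end{lemma}

\begin{proof}
Fix a class $(T,S)$ and a strategy of $T$. Modify the real experiment so that, after step 2, the workspace of every $j\notin T$ is discarded and replaced by zeros. By Lemma~\ref{lem:dispose} the result does not change.

A discarded workspace may as well be measured in the computational basis. Its entries were only read in this basis, so each of these measurements can be moved back to the moment when the entry was written. Steps 1 and 2 thereby become a classical execution of $\Pi$ by the players outside $T$. At its end such a player $j$ holds only his input, the record of the broadcasts, and his classical output in $Y_j$.

The simulator runs the simulator of $\Pi$, which chooses the inputs of $T$. This yields the state of $T$ and the broadcasts, jointly with the outputs of all players outside $T$, up to error $\varepsilon$. The simulator is then given the inputs and outputs of $S\setminus T$, which is all that is missing from their memories. Finally it runs step 3 against the cheaters with all other workspaces set to zero. This is the same operation as in the modified experiment, and it does not touch the registers $Y_j$. The distance therefore stays at most $\varepsilon$.
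\end{proof}

Disposal takes two rounds and $r^2$ qubits per qubit of workspace, and it adds no error. For the ring we can conclude:

\begin{theorem}\label{thm:five}
For the ring structure on five players every function has an $\varepsilon$-secure quantum protocol whose cost is polynomial in its circuit size and in $\log(1/\varepsilon)$. For $q=2^\kappa$ and $\varepsilon=2^{-\kappa}$, the function $f_q$ thus has a quantum protocol of cost polynomial in $\kappa$, while every classical protocol with ideal oblivious transfer needs $2^{\Omega(\kappa)}$ steps.
\end{theorem}

\begin{proof}
Compatibility is inherited by smaller classes, so we check the maximal ones. The set $G_k$ meets $G_k$ and $G_{k\pm1}$. For the classes $k$ and $k+2$, the set $G_{k+2}=\{k,k+1\}$ has two elements and is not contained in $T_k=\{k+1,k+2\}$. This covers all pairs. There are at most two cheaters among five players, so Theorem~\ref{thm:known} and Lemma~\ref{lem:compute} give the quantum protocol. The classical bound is Lemma~\ref{lem:classical} with $\ell=5$.
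\end{proof}

No smaller example of this kind exists. In a cycle of a compatible structure, $G_i$ and $G_{i+1}$ are disjoint and $G_i\subseteq T_{i+1}$. This forces $|G_{i+1}|\ge2$ and $G_{i+1}\not\subseteq T_i$ for all $i$. With at most four players we would get $G_{i+1}=P\setminus G_i=G_{i-1}\subseteq T_i$, a contradiction.

\section{A completeness theorem for cheating and curious players}

It remains to show that compatibility is necessary. The attack is that of Mayers, Lo and Chau \cite{Mayers,LoChau,Lo}. It was applied to later collusions in \cite{MI2}, and a related argument for purified players appears in \cite{SSS}. What has to be checked is which copies held by the environment can obstruct it.

\begin{theorem}\label{thm:main}
All functions can be computed $\cZ$-robustly with quantum channels, private classical channels and broadcast if and only if $\cZ$ is compatible. If $\cZ$ is not compatible, there is a function for which no protocol has error below $1/82$ for all classes.
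\end{theorem}

\begin{proof}
Sufficiency is Lemma~\ref{lem:compute}. Let $(T_1,S_1)$ and $(T_2,S_2)$ be incompatible. Then $G_1$ and $G_2$ are disjoint, and for $i=1,2$ either $|G_i|=1$ or $G_i\subseteq T_{3-i}$.

We take random oblivious transfer, which has no inputs. A fixed player in $G_1$ receives two uniform bits $u_0,u_1$. A fixed player in $G_2$ receives an independent uniform bit $c$ and the bit $v=u_c$. Assume a protocol for it is $\varepsilon$-secure for all classes.

\emph{One state for two attacks.} Let $\ket\Psi$ be the final pure state when all players use the purified strategy. We divide it into four systems:
\begin{itemize}
\item $A$ consists of the memories of $G_1$ and the environment of the private classical channels inside $G_1$.
\item $B$ is defined in the same way for $G_2$.
\item $M$ consists of the memories of the remaining players.
\item $E$ is the rest of the environment. It holds the list $m$ of all other classical messages.
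\end{itemize}

The pool $S_1$ can obtain $BM$ in this state. If $|G_2|=1$, there are no channels inside $G_2$ and nobody has to cheat. Otherwise $G_2\subseteq T_1$, and the players of $G_2$ cheat by simulating the classical channels among themselves and keeping the environment's copies. Symmetrically, the pool $S_2$ can obtain $AM$.

Every message in $m$ is either a broadcast or has an endpoint outside $G_1$ and an endpoint outside $G_2$. Hence both $BM$ and $AM$ contain a record of $m$.

\emph{The pool $S_2$ does not learn $c$.} For $\gamma\in\{0,1\}$ let $\ket{\varphi^\gamma}=\sum_m\ket m_E\ket{\varphi^\gamma_m}$ be the unnormalized component of $\ket\Psi$ with $c=\gamma$. Let $\rho^\gamma_m$ be the reduction of $\ket{\varphi^\gamma_m}$ to $AM$. In the ideal experiment $c$ is uniform and independent of the state of $S_2$. Operators belonging to different $m$ have orthogonal supports, because $AM$ records $m$. Security therefore gives
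\[
\sum_m\|\rho^0_m-\rho^1_m\|_1=\Big\|\sum_m\rho^0_m-\sum_m\rho^1_m\Big\|_1\le2\varepsilon .
\]
By Uhlmann's theorem and the Powers--St{\o}rmer inequality there are unitaries $U_m$ on $B$ with
\[
\big\|U_m\ket{\varphi^0_m}-\ket{\varphi^1_m}\big\|^2\le\Big\|\sqrt{\rho^0_m}-\sqrt{\rho^1_m}\Big\|_2^2\le\|\rho^0_m-\rho^1_m\|_1 .
\]
So $U=\sum_m\ket m\bra m_E\otimes U_m$ satisfies $\|U\ket{\varphi^0}-\ket{\varphi^1}\|\le\sqrt{2\varepsilon}$. The pool $S_1$ can apply $U$ and $U^\dagger$, since it holds $B$ and can first read off $m$.

\emph{The pool $S_1$ learns $u_0\oplus u_1$.} It measures $c$, copies $v$ to a fresh qubit, and applies $U$ if $c=0$ and $U^\dagger$ if $c=1$. Then it measures the fresh qubit and the register $v$, and announces the sum of the two bits.

Let $\Gamma$ project onto $v=u_c$. Correctness gives $\|(1-\Gamma)\ket{\varphi^\gamma}\|\le\sqrt\varepsilon$. Let $K$ and $K'$ copy $v$ and $u_0$, respectively, to the fresh qubit. They agree on $\Gamma\ket{\varphi^0}$, and $K'$ commutes with $U$ because $u_0$ lies in $A$. Thus
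\begin{align*}
\big\|UK\ket{\varphi^0}-K'\Gamma\ket{\varphi^1}\big\|
&\le\big\|(K-K')\ket{\varphi^0}\big\|+\big\|U\ket{\varphi^0}-\ket{\varphi^1}\big\|+\big\|(1-\Gamma)\ket{\varphi^1}\big\|\\
&\le(2+\sqrt2+1)\sqrt\varepsilon .
\end{align*}
In $K'\Gamma\ket{\varphi^1}$ the fresh qubit equals $u_0$ and the register $v$ equals $u_1$. So the probability that $c=0$ and the announcement is wrong is at most $(3+\sqrt2)^2\varepsilon\le20\varepsilon$. The case $c=1$ is symmetric.

In the ideal experiment $S_1$ guesses $u_0\oplus u_1$ with probability $1/2$. Hence $1-40\varepsilon\le1/2+\varepsilon$, that is, $\varepsilon\ge1/82$.
\end{proof}

If $G_1\subseteq T_2$ and $G_2\subseteq T_1$, the same proof excludes ordinary oblivious transfer: honest players choose their inputs at random, and cheaters choose them in superposition. So the two corollaries below also hold when only deterministic functions are considered.

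The first corollary treats the setting of \cite{MI1}, with one structure $\cA$ during the execution and a larger one $\widetilde\cA$ afterwards.

\begin{corollary}\label{cor:MI}
Let $\cA\subseteq\widetilde\cA$ be monotone families of proper subsets of $P$, and let $\cA$ contain all singletons. Let $\cZ$ consist of the classes with $T\in\cA$ and $S\in\widetilde\cA$. All functions can be computed $\cZ$-robustly if and only if any two sets $G\in\cA$ with $P\setminus G\in\widetilde\cA$ intersect.
\end{corollary}

\begin{proof}
For incompatible classes the sets $G_1,G_2$ are disjoint, and each is a singleton or lies in a set of cheaters. So both belong to $\cA$. Conversely, disjoint sets $G_1,G_2\in\cA$ with complements in $\widetilde\cA$ give the incompatible classes $(G_2,P\setminus G_1)$ and $(G_1,P\setminus G_2)$.
\end{proof}

For $\widetilde\cA=\cA$ this is the condition that no two sets cover $P$. In general the complements of any intersecting family are allowed. For example, let any two of the players $1,\dots,5$ cheat. Then one protocol tolerates all three pools $\{3,4,5\}$, $\{2,4,5\}$ and $\{1,4,5\}$, although every player belongs to one of them. In our model the bound of \cite{MI2} on two complements therefore holds exactly for complements of disjoint sets. For three players the corollary allows only one pool of size two. The three party separation proposed in \cite{MI1} thus does not carry over when every cheater may hand his memory to either of the other players.

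The second corollary treats thresholds. This range was anticipated in \cite{MI1,MI2}. Here it comes with a simulator and polynomial cost, and it matches the computational bound of \cite{AOP} without any assumption.

\begin{corollary}
Let $t\ge1$, $h\ge0$ and $t+h<n$, and let $\cZ$ consist of the classes with $|T|\le t$ and $|S|\le t+h$. All functions can be computed $\cZ$-robustly if and only if $2t+h<n$. In that case the cost is polynomial in $n$, the circuit size and $\log(1/\varepsilon)$.
\end{corollary}

\begin{proof}
If $2t+h\ge n$, there are two disjoint sets of size $n-t-h\le t$, and Corollary~\ref{cor:MI} applies. If $2t+h<n$, every set $G$ has at least $t+1$ elements, so $\cZ$ is compatible.

For efficiency we replace Shor's code by a polynomial code as in \cite{CGL}. Take a field of characteristic two with distinct nonzero elements $\alpha_1,\dots,\alpha_n$, and split the workspace into field elements. Encode $\ket v$ as the uniform superposition of all arrays $(s_{kl})_{k\ne l}$ such that $\sum_ls_{kl}=p(\alpha_k)$ for all $k$, for some polynomial $p$ of degree at most $n-t-1$ with $p(0)=v$. The cell $s_{kl}$ has holder $k$ and partner $l$, and is measured in the computational basis.

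At least $n-t$ players do not cheat, and their measured cells determine $p$. Hence $v$ and $p$ may be treated as classical. Each $k\in G$ has a partner in $G$, so the cells of $k$ seen by the pool are uniform and independent of $p$. The rest of the pool's view can be generated from the values $p(\alpha_k)$, $k\in S$. These are independent of $v$, because $|S|\le n-t-1$. So Lemma~\ref{lem:dispose} holds for this code, and Lemma~\ref{lem:compute} follows as before.
\end{proof}

Both kinds of private channel are needed. If all classical messages are public, as when private channels are built by quantum key distribution, then $A$ and $B$ contain no environment. The attack in Theorem~\ref{thm:main} then works for any two pools which cover $P$, and this is the same limit as with classical channels alone. The theorem also shows that two curious players cannot obtain random oblivious transfer from our channels. Together with Theorem~\ref{thm:five}, this proves that quantum channels and oblivious transfer are incomparable additions to a classical network, as \cite{MI1} had claimed.

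Our guarantee concerns players whose behaviour no strategy of the others could expose. The protocol does not itself test them, and players who agree to bypass a classical channel between them count as cheaters. We make no claim for specious players in the sense of \cite{DNS}, who need only pass an audit against honest partners. Certified deletion \cite{BK,BR} does test arbitrary holders of a secret. Whether such tests extend Theorem~\ref{thm:main} to a wider notion of curiosity is open.

\begin{thebibliography}{99}
\small
\bibitem{MI1} J. M\"uller-Quade and H. Imai, Quantum cryptographic three party protocols, arXiv preprint, October 2000.
\bibitem{MI2} J. M\"uller-Quade and H. Imai, Temporary assumptions for quantum multiparty secure computations, arXiv:quant-ph/0010112.
\bibitem{RB} T. Rabin and M. Ben-Or, Verifiable secret sharing and multiparty protocols with honest majority, STOC 1989.
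\bibitem{HM} M. Hirt and U. Maurer, Player simulation and general adversary structures in perfect multiparty computation, J. Cryptology 13 (2000).
\bibitem{CDDHR} R. Cramer, I. Damg{\aa}rd, S. Dziembowski, M. Hirt and T. Rabin, Efficient multiparty computations secure against an adaptive adversary, Eurocrypt 1999.
\bibitem{Mayers} D. Mayers, Unconditionally secure quantum bit commitment is impossible, Phys. Rev. Lett. 78, 3414 (1997).
\bibitem{LoChau} H.-K. Lo and H. F. Chau, Is quantum bit commitment really possible?, Phys. Rev. Lett. 78, 3410 (1997).
\bibitem{Lo} H.-K. Lo, Insecurity of quantum secure computations, Phys. Rev. A 56, 1154 (1997).
\bibitem{BFHMZ} Z. Beerliov\'a-Trub\'iniov\'a, M. Fitzi, M. Hirt, U. Maurer and V. Zikas, MPC vs.\ SFE: Perfect security in a unified corruption model, TCC 2008.
\bibitem{HMZ} M. Hirt, U. Maurer and V. Zikas, MPC vs.\ SFE: Unconditional and computational security, Asiacrypt 2008.
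\bibitem{AOP} B. Alon, E. Omri and A. Paskin-Cherniavsky, MPC with friends and foes, Crypto 2020.
\bibitem{GRS} G. Gutoski, A. Rosmanis and J. Sikora, Fidelity of quantum strategies with applications to cryptography, arXiv:1704.04033.
\bibitem{Shor} P. W. Shor, Scheme for reducing decoherence in quantum computer memory, Phys. Rev. A 52, R2493 (1995).
\bibitem{HayMay1} P. Hayden and A. May, Summoning information in spacetime, or where and when can a qubit be?, J. Phys. A 49, 175304 (2016).
\bibitem{HayMay2} P. Hayden and A. May, Localizing and excluding quantum information; or, how to share a quantum secret in spacetime, arXiv:1806.04154.
\bibitem{GS} V. Gheorghiu and B. C. Sanders, Accessing quantum secrets via local operations and classical communication, arXiv:1305.0805.
\bibitem{Unruh} D. Unruh, Universally composable quantum multi-party computation, Eurocrypt 2010.
\bibitem{SSS} L. Salvail, C. Schaffner and M. Sot\'akov\'a, On the power of two-party quantum cryptography, Asiacrypt 2009.
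\bibitem{CGL} R. Cleve, D. Gottesman and H.-K. Lo, How to share a quantum secret, Phys. Rev. Lett. 83, 648 (1999).
\bibitem{DNS} F. Dupuis, J. B. Nielsen and L. Salvail, Secure two-party quantum evaluation of unitaries against specious adversaries, Crypto 2010.
\bibitem{BK} J. Bartusek and D. Khurana, Cryptography with certified deletion, arXiv:2207.01754.
\bibitem{BR} J. Bartusek and J. Raizes, Secret sharing with certified deletion, arXiv:2405.08117.
\end{thebibliography}

\end{document}
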